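# Phase retrieval for piecewise smooth functions and covariograms of non-convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit geometric condition under which the Phase Retrieval Problem in $\mathbb R^n$, $n\ge2$, can be settled with no constraint on the unknown except compact support. Consider the points where the hyperplanes normal to one fixed direction touch the jump surfaces of a piecewise smooth function $f$, or the edges of those surfaces. If there are at least three such points, in general position, then the Fourier–Laplace transform of $f$ is a polynomial times an irreducible entire function. Up to trivial ambiguities, only finitely many compactly supported distributions then have the same Fourier modulus as $f$, and we describe them all. It follows that in every dimension, each member of an open dense set of smooth non-convex bodies is determined by its covariogram among all measurable sets. Some general position is necessary: two smooth solid tori can have the same covariogram without being translates or reflections of each other.

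## 1. Introduction

The *Phase Retrieval Problem* asks to what extent a compactly supported function $f$ on $\mathbb R^n$ is fixed by $|\widehat f\,|$, the quantity recorded in a diffraction experiment. The transform $\widehat f$ extends to an entire function, and every nontrivial ambiguity comes from a factorization of this function [2, 24, 25]. For a signal on a finite grid the transform is a polynomial, which for $n\ge2$ is almost always irreducible [11]. For a physical object the transform is transcendental, and it is much harder to decide whether it factors. Bianchi [6, Problem 3] asked for geometric conditions that rule this out for the characteristic function of a convex body. He observed that polynomial factors alone lead to the Pompeiu Problem.

When $f=1_E$, the data are equivalent to the *covariogram* $g_E(x)=|E\cap(E+x)|$. Bianchi, Gardner, and Kiderlen [7] showed how to reconstruct a convex body from noisy values of $g_E$ or $|\widehat{1_E}|$, provided that the exact data determine it. Uniqueness among convex bodies, up to translation and reflection, was proved for $n=2$ by Averkov and Bianchi [1] and recently for $n=3$ by Liu, Lu, Sun, and Yang [18]. It holds among sufficiently smooth, positively curved bodies in all dimensions [6], and fails in general for $n\ge4$ [5].

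Real objects, however, have dents, cavities, inclusions, and variable density. We therefore consider three problems.

**Problem 1 (Factorization).** Find geometric conditions on a piecewise smooth function that prevent its transform from factoring.

**Problem 2 (Phase retrieval).** Find all compactly supported distributions with the same Fourier modulus as such a function.

**Problem 3 (Covariograms without convexity).** Decide whether a smooth non-convex body is determined by its covariogram.

Known positive results concern special classes. These include centrally symmetric sets (see [9]), radially symmetric sets [15], certain planar sets [3], generic polygons compared with each other [21], and a class of smooth functions in the plane [13]. On the negative side there are polyominoes with equal covariograms [9], and examples built from differential and difference operators [20].

We solve the three problems for objects that are *nonresonant*. This condition, defined in Section 3.2, involves only the finitely many points of tangency in one direction. It requires neither convexity nor any symmetry. Our results are as follows.

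- The transform of a nonresonant function is a polynomial times an irreducible entire function (Theorem 5.5).
- Problem 2 then has finitely many essentially different solutions, all obtained by modifying a differential operator (Theorem 6.1). This ambiguity really occurs.
- An open dense set of smooth non-convex bodies consists of bodies determined by their covariograms among all measurable sets (Theorems 6.3 and 6.4). A nonresonant convex body, such as a half-ball, is determined among all compactly supported distributions.
- For $n\ge3$, a smooth connected boundary does not by itself ensure uniqueness (Theorem 7.1).

The proof follows the zeros of the transform to high frequencies, as Kobayashi [14] and Bianchi [6] did for smooth convex bodies. In their case stationary phase produces two terms, and the zeros lie on infinitely many separate sheets. We show that a third term joins the sheets together. Proving irreducibility from behavior at infinity is a familiar strategy for Fermi curves [10]. Our bookkeeping uses tropical curves [19], and the use of logarithmic derivatives to detect factors is borrowed from Ruppert [23].

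The results are not a complete classification. They do not cover smooth strictly convex bodies of positive curvature, and they leave the polynomial factor undetermined. The Appendix discusses these limits.

## 2. Guide to the paper

- **§3. Definitions, notation, and preliminary results.** Nonresonance is defined and facts about entire functions are collected.
- **§4. Irreducibility of exponential sums.** This treats the local model and is independent of the geometry.
- **§5. The main factorization theorem.** Problem 1 is solved in Theorem 5.5.
- **§6. Phase retrieval and covariograms.** Problems 2 and 3 are treated, using only Theorem 5.5.
- **§7. Smooth bodies with equal covariograms.** The counterexample is constructed.
- **§8. Appendix.** The hypotheses and the remaining questions are discussed.

## 3. Definitions, notation, and preliminary results

### 3.1. Basic definitions and notation

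Throughout, $n\ge2$. A *direction* is a unit vector, $x\cdot z=\sum x_jz_j$ also for complex vectors, and $|E|$ is Lebesgue measure. The *transform* of a compactly supported distribution $f$ is the entire function
$$F(z)=\int f(x)e^{z\cdot x}\,dx,\qquad z\in\mathbb C^n,$$
so that $\widehat f(\xi)=F(-i\xi)$. If $p$ is a polynomial, $p(-\partial)f$ has transform $pF$.

Put $F^*(z)=\overline{F(-\bar z)}$. This is the transform of $\tilde f(x)=\overline{f(-x)}$. If $h$ has transform $H$, then $|\widehat h|=|\widehat f\,|$ if and only if $HH^*=FF^*$. The *trivial associates* of $f$ are $cf(\cdot-a)$ and $c\tilde f(\cdot-a)$, where $|c|=1$ and $a\in\mathbb R^n$.

### 3.2. Bodies and nonresonance

A *body* is a nonempty compact set $\Omega\subset\mathbb R^n$ such that near each boundary point $x$ there are $C^\infty$ coordinates $y$, centered at $x$, in which
$$\Omega=\{y_1\ge0,\dots,y_r\ge0\}.$$
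The number $r$ is the *depth* of $x$, and points of depth $n$ are *vertices*. A body is *smooth* if every boundary point has depth one. Bodies need not be connected.

The point $x$ is *critical* for a direction $u$ if
$$u\cdot dx=\beta_1dy_1+\dots+\beta_rdy_r\quad\text{at }x.$$
It is *nondegenerate* if every $\beta_i$ is nonzero and the height function $u\cdot x$ has nonsingular Hessian on $\{y_1=\dots=y_r=0\}$. For a smooth body this means that the normal at $x$ is $\pm u$ and the Gauss curvature is nonzero. If all critical points are nondegenerate, they are finite in number. The critical points for nearby directions $v$ are then smooth functions of $v$.

We study functions
$$f=\rho_11_{\Omega_1}+\dots+\rho_m1_{\Omega_m},\tag{1}$$
where the $\Omega_k$ are bodies and the $\rho_k$ are complex-valued $C^\infty$ functions on $\mathbb R^n$. We call $f$ *nonresonant* if there is a direction $u$ for which the critical points $x_1,\dots,x_N$ of all the $\Omega_k$, listed together, are nondegenerate and satisfy these conditions:

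**(a)** $N\ge3$, the heights $u\cdot x_j$ are distinct, and no two of the vectors $x_i-x_j$, $i<j$, are parallel.

**(b)** The vectors $x_2-x_1,\dots,x_N-x_1$ are linearly independent over $\mathbb Q$.

**(c)** No $\rho_k$ vanishes at a critical point of $\Omega_k$.

**(d)** The highest and lowest of the $x_j$ are not both vertices.

If $u$ has these properties, so does $-u$. A body $\Omega$ is *nonresonant* if $1_\Omega$ is. For example, in almost every direction a half-ball has three noncollinear critical points, one on the curved face and two on the rim. Hence it is nonresonant.

### 3.3. Entire functions

An entire function $X\not\equiv0$ is *irreducible* if it has zeros and, whenever $X=X_1X_2$ with entire factors, one factor has none. Every effective divisor in $\mathbb C^n$ is the divisor of an entire function. Irreducibility therefore means that the divisor of $X$ is one irreducible hypersurface with multiplicity one. In that case $\{X=0,\ dX\ne0\}$ is connected and dense in the zero set.

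Suppose that $F=F_1F_2$ is of exponential type and $F(0)\neq0$. By the theorem of Lelong and Stoll [16, Chapter 3], a divisor whose counting function is $O(r)$ is the divisor of an entire function of order at most one. After moving a zero-free factor from $F_1$ to $F_2$, we may thus assume that both have order at most one. Hadamard's theorem on lines through the origin then shows that, up to a factor $ce^{a\cdot z}$,
$$F_k(\zeta z)=\prod_\lambda\Bigl(1-\frac\zeta\lambda\Bigr)e^{\zeta/\lambda},\qquad\zeta\in\mathbb C.\tag{2}$$
Here $\lambda$ runs over the zeros of $\zeta\mapsto F_k(\zeta z)$. By Jensen's formula for $F$, at most $C|z|r$ of them satisfy $|\lambda|\le r$.

An *exponential polynomial* is a finite sum $\sum p_j(w)e^{y_j\cdot w}$ with polynomial coefficients. Berenstein and Dostal [4] extended a theorem of Ritt as follows: *an entire quotient of two exponential polynomials is an exponential polynomial divided by a polynomial.*

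**Lemma 3.1.** *Let $\Phi_k=\Phi_k'\Phi_k''$ be products of entire functions on $\mathbb C^2$ that converge locally uniformly to an irreducible function $X$. If $B$ is bounded and $k$ is large, then one of $\Phi_k'$ and $\Phi''_k$ has no zeros in $B$.*

*Proof.* Each point of $Z=\{X=0,\ dX\ne0\}$ has a neighborhood in which, for large $k$, the zero set of $\Phi_k$ is a connected graph of multiplicity one. This graph belongs to exactly one factor. Since $Z$ is connected, for large $k$ the factor is the same along any given compact subset of $Z$.

Let $p$ be any zero of $X$. Choose linear coordinates and a bidisc $\Delta\times\Delta'$ about $p$ such that $X\ne0$ on $\partial\Delta\times\overline{\Delta'}$. For large $k$, the number of zeros of either factor in $\Delta\times\{s\}$ is independent of $s\in\Delta'$. We can choose $s$ so that all zeros of $X$ in this disc lie in $Z$. Finitely many such bidiscs cover the zeros of $X$ in $\overline B$, and the lemma follows. ∎

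## 4. Irreducibility of exponential sums

The next proposition belongs to the circle of ideas begun by Ritt, and we claim no priority for it. We prove the form that we need.

**Proposition 4.1.** *Let $m\ge3$ and $y_1,\dots,y_m\in\mathbb R^2$. Suppose that no two of the vectors $y_i-y_j$, $i<j$, are parallel, and that $y_2-y_1,\dots,y_m-y_1$ are linearly independent over $\mathbb Q$. If $b_1,\dots,b_m\ne0$, then*
$$X(w)=\sum_{j=1}^mb_je^{y_j\cdot w}$$
*is irreducible on $\mathbb C^2$.*

*Proof.* Choose $\theta\in\mathbb R^2$ such that the numbers $y_j\cdot\theta$ are distinct. On each complex line parallel to $\theta$, the function $X$ has zeros but does not vanish identically.

Let $X=X_1X_2$, with factors of order at most one, and put
$$\omega=\frac{\partial_\theta X_1}{X_1},\qquad M_1=X\omega=X_2\,\partial_\theta X_1,\qquad M_2=X_1\,\partial_\theta X_2.$$
We first show that $M_1$ is an exponential polynomial.

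We have $\log|X_k(w)|\le C(1+|w|)^2$ for $k=1,2$. Suppose that $|X|\ge e^{-C(1+|w|)}$ on a ball of fixed radius about $w$. Then $\log|X_1|$ is bounded there in absolute value by $C'(1+|w|)^2$. The gradient estimate for harmonic functions gives
$$|\omega(w)|\le C''(1+|w|)^2.\tag{3}$$
This justifies the contour shifts below.

*Step 1: Vertices.* Let $P=\operatorname{conv}\{y_j\}$, and let $y$ be a vertex of $P$. Let $V_y$ be the set of $\eta\in\mathbb R^2$ at which the term with exponent $y$ exceeds, in modulus, twice the sum of the moduli of the others. This set is nonempty, open, and convex.

For $\psi\in C_c^\infty(\mathbb R^2)$, put $\Psi(w)=\int\psi(x)e^{-x\cdot w}dx$, and define a distribution $S_y$ by
$$S_y(\psi)=\frac1{(2\pi)^2}\int_{\mathbb R^2}\omega(\eta+i\xi)\Psi(\eta+i\xi)\,d\xi,\qquad\eta\in V_y.$$
By Cauchy's theorem this does not depend on $\eta$. Letting $\eta\to\infty$ in directions normal to $P$ at $y$, and using (3), we see that $S_y$ is supported in the cone $C_y$ generated by $P-y$.

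*Step 2: Edges.* Let $y,y'$ be adjacent vertices of $P$. Choose real linear coordinates in which $y'-y=(1,0)$ and the remaining exponents satisfy $y_j-y=(a_j,-d_j)$ with $d_j>0$. With $w=(\zeta,s)$ in the dual coordinates,
$$e^{-y\cdot w}X(w)=b+b'e^\zeta+\sum_jb_je^{a_j\zeta}t_j,\qquad t_j=e^{-d_js}.$$
Let $\lambda_k=\lambda_0+2\pi ik$, $k\in\mathbb Z$, be the zeros of $b+b'e^\zeta$, and fix $B>|\operatorname{Re}\lambda_0|+2$.

For the moment regard the $t_j$ as independent variables in a small polydisc. By Rouché's theorem, the right-hand side has exactly one zero $\lambda_k(t)$ in each disc $|\zeta-\lambda_k|<1$. This zero is simple and holomorphic in $t$. In the rest of the strip $|\operatorname{Re}\zeta|\le B+1$, the right-hand side is bounded away from zero.

For large $\operatorname{Re}s$, each sheet $\zeta=\lambda_k(t(s))$ belongs to exactly one of $X_1,X_2$. Let $J$ be the set of $k$ for which it belongs to $X_1$. On these sheets $\omega$ has at most a simple pole in $\zeta$, with residue
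$$r_k(t)=\theta_1+\theta_2\sum_jd_jt_j\frac{\partial\lambda_k}{\partial t_j}.$$
For large $\sigma$ we have $(-B,\sigma)\in V_y$ and $(B,\sigma)\in V_{y'}$. Shifting the $\zeta$-contour, and crossing the strip midway between the discs, gives
$$S_{y'}(\psi)-S_y(\psi)=\frac1{2\pi}\sum_{k\in J}\int_{\mathbb R}r_k(t(s))\,\Psi\bigl(\lambda_k(t(s)),s\bigr)\,d\tau,\qquad s=\sigma+i\tau.$$

Expand $r_k(t)e^{-x_1\lambda_k(t)}=\sum_\alpha A_{k\alpha}(x_1)t^\alpha$. Cauchy's estimates allow termwise integration. By Fourier inversion in $\tau$, the term with indices $k,\alpha$ contributes
$$\int A_{k\alpha}(x_1)\,\psi(x_1,-\alpha\cdot d)\,dx_1.$$
Thus the jump $S_{y'}-S_y$ is supported on a locally finite family of lines parallel to the edge $[y,y']$.

*Step 3: Finiteness.* The jumps around $P$ sum to zero, and no two edges are parallel. Each jump is therefore supported where its own lines meet the lines of other edges. This is a closed discrete set. Hence the difference of any two of the $S_y$ has discrete support. Since $\bigcap_yC_y=\{0\}$, each $S_y$ has discrete support.

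Apply the same construction to $M_1$ in place of $\omega$. The distribution at $y$ becomes $\mu*S_y$, where $\mu=\sum b_j\delta_{y_j}$. There are now no residues, so this distribution does not depend on $y$. Its support is discrete and lies in $\bigcap_y(y+C_y)=P$, so it is finite. By Fourier inversion, $M_1$ is an exponential polynomial. The same holds for $M_2$.

*Step 4: Conclusion.* The quotient $M_1M_2/X=\partial_\theta X_1\,\partial_\theta X_2$ is entire. By [4], there are a polynomial $q\neq0$ and an exponential polynomial $Q$ with
$$qM_1M_2=XQ.$$
All the exponents that occur lie in a free abelian group with a finite basis containing $(y_j-y_1)/d$, $j=2,\dots,m$, for some integer $d\ge1$. The exponential polynomials with exponents in this group form a Laurent polynomial ring over $\mathbb C[w]$, which is a unique factorization domain.

In this ring, $X$ is a unit times $b_1+b_2Y_2^d+\dots+b_mY_m^d$. This polynomial is irreducible, because $m\ge3$. So $X$ divides $M_1$ or $M_2$, say $M_1$. Then $\omega$ is entire, and $X_1$ has no zero on any line parallel to $\theta$. ∎

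## 5. The main factorization theorem

In this section $f$ is nonresonant, $u$ is a direction satisfying (a)–(d), and $U$ is a small compact neighborhood of $u$ in the sphere. For $v\in U$, the critical points are $x_j(v)$. If $x_j$ has depth $r_j$, put $\kappa_j=(n+r_j)/2$. Define
$$W(v)=\max_jv\cdot x_j(v)-\min_jv\cdot x_j(v).$$

**Lemma 5.1.** *There are continuous nonvanishing functions $c_j$ on $U$ such that, for every $A>0$,*
$$F(itv+z)=\sum_{j=1}^N\bigl(1+o(1)\bigr)\,c_j(v)\,t^{-\kappa_j}e^{(itv+z)\cdot x_j(v)}$$
*as $t\to+\infty$, uniformly for $v\in U$ and $z\in\mathbb C^n$ with $|z|\le A\log t$.*

*Proof.* Consider $\int_{\Omega_k}a(x)e^{itv\cdot x}dx$ for a smooth amplitude $a$, and use a partition of unity. Near a noncritical point we can integrate by parts repeatedly in a coordinate $y_l$, $l>r$, without boundary terms. Near a critical point we integrate by parts in $y_1,\dots,y_r$ and apply stationary phase [12, §7.7] in the other variables. For every $M$, the integral equals
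$$\sum_jt^{-\kappa_j}e^{itv\cdot x_j(v)}\sum_{l<M}t^{-l}(L_{jl}a)(x_j(v))+O\bigl(t^{-M}\|a\|_{C^{M'}}\bigr),$$
summed over the critical points of $\Omega_k$. Here $M'$ depends on $M$, and the $L_{jl}$ are differential operators depending continuously on $v$. The operator $L_{j0}$ is multiplication by a nonzero number.

Take $a=\rho_ke^{z\cdot x}$. By (c), the terms with $l\ge1$ are smaller than the corresponding leading term by a factor $O(t^{-1/2})$. Each leading term has modulus at least a constant times $t^{-n-CA}$, while $\|a\|_{C^{M'}}=O(t^{CA+1})$, with $C$ independent of $M$. The remainder is therefore absorbed when $M$ is large. ∎

In particular, $F\not\equiv0$. Multiplying $f$ by a suitable $e^{i\xi\cdot x}$ preserves nonresonance and merely translates $F$. We may therefore assume for the rest of this section that $F(0)\ne0$.

**Lemma 5.2.** *There is an $A>0$ such that for each $v\in U$, all but finitely many zeros of $\zeta\mapsto F(\zeta v)$ satisfy $|\operatorname{Re}\zeta|\le A\log|\operatorname{Im}\zeta|$. The number of zeros with $0<\operatorname{Im}\zeta\le R$ is $(W(v)/2\pi+o(1))R$.*

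*Proof.* Let $x_j(v)$ be the highest critical point. Then $v\cdot x\le v\cdot x_j(v)$ on the support of $f$. Hence
$$\phi(\zeta)=\zeta^{\kappa_j}e^{-\zeta v\cdot x_j(v)}F(\zeta v)$$
grows at most polynomially in the right half-plane.

The heights are distinct. If $A$ is large, Lemma 5.1 for $u$ and $-u$ shows that $\phi$ has a nonzero limit at each end of the curve $\operatorname{Re}\zeta=A\log(2+|\operatorname{Im}\zeta|)$. By the Phragmén–Lindelöf principle, $\phi$ is bounded to the right of this curve. By Lindelöf's theorem, the two limits agree and $\phi$ tends to their common value uniformly in that region. So $\phi$ has finitely many zeros there. The left half-plane is treated in the same way, using the lowest point. Increasing $A$ gives the first assertion.

The function $F(\zeta v)$ is of exponential type and bounded on the imaginary axis. We have just seen that its indicator diagram is a segment of length $W(v)$. The second assertion is now the Cartwright–Levinson theorem [17, Lecture 17]. ∎

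The next lemma is the heart of the proof.

**Lemma 5.3.** *Let $F=F_1F_2$ with entire factors. If $U$ is small enough, then for each $v\in U$, one of $F_1(\zeta v)$ and $F_2(\zeta v)$ has only finitely many zeros with $\operatorname{Im}\zeta>0$.*

*Proof.* For $u'\in\mathbb R^n$, put
$$y_j=y_j(v)=\bigl(v\cdot x_j(v),\,u'\cdot x_j(v)\bigr)\in\mathbb R^2.$$
By (a) and (b), for almost every $u'$ the points $y_j(u)$ satisfy the hypotheses of Proposition 4.1. So does any subset of at least three of them. Fix such a $u'$, and shrink $U$ so that no three of the $y_j(v)$ are collinear. Constants below are independent of $t$ and $v$.

For $w\in\mathbb C^2$, let
$$\Phi(w)=F(itv+w_1v+w_2u'),$$
and define $\Phi_1,\Phi_2$ from $F_1,F_2$ in the same way. By Lemma 5.1, for $|w|=O(\log t)$ we have
$$\Phi(w)=\sum_j(1+o(1))T_j(w),\qquad T_j(w)=c_j(v)e^{itv\cdot x_j(v)}t^{-\kappa_j}e^{y_j\cdot w}.\tag{4}$$
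Write $|T_j(w)|=e^{\ell_j(\operatorname{Re}w)}$, so that $\ell_j$ is affine with gradient $y_j$.

Let $\mathcal T\subset\mathbb R^2$ be the set where $\max_j\ell_j$ is attained at least twice. It divides the plane into convex polygonal regions, none containing a line, so it is a connected graph. At its *nodes* the maximum is attained at least three times. All nodes lie within distance $O(\log t)$ of the origin.

The edges of $\mathcal T$ are segments or rays. Along an edge, exactly two functions $\ell_i,\ell_j$ are maximal. Every other difference $\ell_l-\ell_j$ is nonpositive and has slope bounded away from zero. Consequently,
$$\ell_l-\ell_j\le-cL\quad\text{at points of the edge at distance at least $L$ from its endpoints.}\tag{5}$$

*Step 1: Nodes.* Let $t\to\infty$ and $v\to u$ along a sequence, and choose a node $\eta$ for each member. A subsequence of the functions $e^{-\max_j\ell_j(\eta)}\Phi(\eta+w)$ converges locally uniformly to
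$$\sum_jb_je^{y_j(u)\cdot w},$$
where all $|b_j|\le1$ and at least three $|b_j|$ equal $1$. These limits form a compact family, and each is irreducible by Proposition 4.1.

Hurwitz's theorem and Lemma 3.1 now give a constant $R_0$ with the following property. For any fixed $R_1\ge R_0$, if $U$ is small and $t$ is large, then for every node $\eta$:

- $\Phi$ has a zero in the ball $B(\eta,R_0)\subset\mathbb C^2$;
- only one of $\Phi_1,\Phi_2$ has zeros in $B(\eta,R_1)$.

Call the index of that factor the *color* of $\eta$. We choose $R_1$ last, much larger than $R_0$ and the constants $L_0,L_1,L_2$ below.

*Step 2: Edges.* Consider an edge with maximal functions $\ell_i,\ell_j$, and let $a=(y_i-y_j)/|y_i-y_j|^2$. The ratio $T_i/T_j$ is constant and unimodular along the edge. So there is a $\theta\in[-\pi,\pi]$ such that $T_i+T_j=0$ at $\eta+i\theta a$ for every $\eta$ on the edge. On the disc
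$$\Delta(\eta)=\{\eta+(i\theta+\zeta)a:|\zeta|\le1\}$$
we have $T_i+T_j=(1-e^\zeta)T_j$, and $|1-e^\zeta|>1/2$ when $|\zeta|=1$.

By (4), (5), and Rouché's theorem, there is a constant $L_0$ with the following property. If $|\eta|=O(\log t)$ and $\eta$ is at distance at least $L_0$ from the endpoints, then $\Phi$ has exactly one zero in $\Delta(\eta)$, counting multiplicity, and none on its rim.

By the argument principle, the factor to which this zero belongs does not change as $\eta$ slides along the edge. When $\eta$ is at distance $L_0$ from an endpoint, $\Delta(\eta)$ lies in the ball of radius $R_1$ about that node. The zero therefore has the color of that node.

It follows that the endpoints of an edge of length at least $2L_0$ have the same color. The same is true for shorter edges, because $R_1>2L_0+R_0$. Since $\mathcal T$ is connected, all its nodes have one color.

*Step 3: Zeros on the line.* Let $w^0=(\sigma,0)$ be a zero of $\Phi$, where $\sigma$ is real and $|\sigma|\le A\log t$. By (4), the two largest of the numbers $\ell_j(w^0)$ differ by at most $\log 2N$. Hence $w^0$ lies within a bounded distance $L_1$ of a point $\eta\in\mathcal T$.

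Let $L_2$ be a large constant. If $\eta$ is within distance $L_2$ of a node, Step 1 shows that $w^0$ has the color of that node.

Otherwise $\eta$ lies on an edge, far from its endpoints. Then (4) and (5) give $|1+T_i(w^0)/T_j(w^0)|\le1/4$. Thus $T_i(w^0)/T_j(w^0)=-e^{\zeta_0}$ with $|\zeta_0|<1$, and $w^0-\zeta_0a$ is a zero of $T_i+T_j$. It follows that $w^0$ lies in a disc $\Delta(\eta')$ of Step 2, where $\eta'$ is on the same edge and $|\eta'-\eta|\le L_1+|a|$. Again $w^0$ has the color of the nodes.

*Step 4: Dependence on $t$.* Fix $v$. As $t'\to t$, the nodes for $t'$ accumulate only at nodes for $t$. Also, replacing $t$ by $t'$ translates $\Phi$, $\Phi_1$, and $\Phi_2$ by $(i(t'-t),0)$. Since $R_1>R_0+2$, the color is locally constant in $t$, and so is constant for large $t$.

By Step 3 and Lemma 5.2, the factor of the other color has only finitely many zeros $\zeta v$ with $\operatorname{Im}\zeta>0$. ∎

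Applying Lemma 5.3 to $-u$ gives the same conclusion in the lower half-plane. We must still show that the two half-planes select the same factor.

**Lemma 5.4.** *Let $F=F_1F_2$ with entire factors. Let $U'$ be the set of $v\in U$ such that $F_1(\zeta v)$ has finitely many zeros with $\operatorname{Im}\zeta<0$ and $F_2(\zeta v)$ has finitely many with $\operatorname{Im}\zeta>0$. Then $U'$ has measure zero.*

*Proof.* Normalize $F_1$ so that (2) holds. Put
$$s_R(z)=\sum_{|\lambda|\le R}\frac1\lambda,\qquad\phi_R(z)=\frac{\log|F_1(Rz)|}{R\log R},$$
where $\lambda$ runs over the zeros of $F_1(\zeta z)$. Splitting the product (2) at $|\lambda|=R$, and using the bound on the number of zeros, we get
$$\phi_R(z)\le\frac{\operatorname{Re}s_R(z)+C|z|}{\log R},\qquad|s_R(z)|\le C|z|\bigl(1+\log^+(R|z|)\bigr).\tag{6}$$
Moreover, $s_R(\zeta z)=\zeta s_R(z)$ when $|\zeta|=1$.

The functions $\phi_R$ are plurisubharmonic, locally uniformly bounded above, and zero at the origin. Along a sequence $R\to\infty$, they converge in $L^1_{\rm loc}$ to a plurisubharmonic function $\phi$, with $\limsup\phi_R\le\phi$ everywhere [12, Theorem 4.1.9].

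By (6), $\phi(z)+\phi(-z)\le0$, while $\phi(0)\ge0$. The maximum principle gives $\phi(z)+\phi(-z)\equiv0$, so $\phi$ is pluriharmonic. Since $\phi(z)\le C|z|$, it is real-linear.

Let $v\in U'$. Lemma 5.2 gives $s_R(v)/\log R\to-iW(v)/2\pi$. Hence, for $|\zeta|=1$,
$$\limsup\phi_R(\zeta v)\le\min\Bigl\{\phi(\zeta v),\ \frac{W(v)}{2\pi}\operatorname{Im}\zeta\Bigr\}.$$
The mean of $\phi_R(\zeta v)$ over the circle is nonnegative. By Fatou's lemma, so is the mean of the minimum. Both functions inside the minimum have mean zero, so they coincide. Taking $\zeta=i$ shows that $W$ agrees on $U'$ with the linear function $v\mapsto2\pi\phi(iv)$.

Extend $W$ homogeneously. It is smooth near $U$, with gradient $x_+(v)-x_-(v)$, where $x_+$ and $x_-$ are the highest and lowest critical points. Its Hessian is the sum of $dx_+$ and $-dx_-$. These are Hessians of support functions, so both are positive semidefinite. By nondegeneracy, the rank of each is $n$ minus the depth of the point. By (d), the Hessian of $W$ is nowhere zero. Such a function can agree with a linear function only on a null set. ∎

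**Theorem 5.5.** *If $f$ is nonresonant, then its transform is*
$$F=pF_0,$$
*where $p$ is a polynomial and $F_0$ is an irreducible entire function whose zero set is not algebraic.*

*Proof.* Let $F=F_1F_2$ with entire factors. By Lemmas 5.2–5.4, for almost every $v$ near $u$, one of $F_1(\zeta v)$ and $F_2(\zeta v)$ has finitely many zeros in all. After relabeling, there is a $d$ such that $F_2(\zeta v)$ has at most $d$ zeros for a set of directions $v$ that is not null.

Normalize $F_2$ by (2). For these $v$,
$$F_2(\zeta v)F_2(-\zeta v)=\prod_\lambda(1-\zeta^2/\lambda^2)$$
is a polynomial in $\zeta$ of degree at most $2d$. The homogeneous terms of degree greater than $2d$ in the Taylor series of $F_2(z)F_2(-z)$ vanish in all these directions, and hence identically. So $F_2(z)F_2(-z)$ is a polynomial. The analytic components of an algebraic hypersurface are algebraic, so $F_2$ has the divisor of a polynomial.

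Thus, however the divisor of $F$ is split into two effective parts, one part is algebraic. The divisor must have finitely many components, since otherwise it could be split into two infinite families. At most one component is not algebraic, and such a component has multiplicity one. There is one, because $F(\zeta v)$ has infinitely many zeros. ∎

## 6. Phase retrieval and covariograms

Let $f$ be nonresonant, and write $F=pF_0$ as in Theorem 5.5. By [12, Theorem 7.3.2], $F_0$ is the transform of a compactly supported distribution $f_0$. We have $f=p(-\partial)f_0$, and the supports of $f$ and $f_0$ have the same convex hull.

**Theorem 6.1.** *Let $f$ be nonresonant. A compactly supported distribution $h$ satisfies $|\widehat h|=|\widehat f\,|$ if and only if it is a trivial associate of $q(-\partial)f_0$, where $q$ is a polynomial with $qq^*=pp^*$. Up to trivial associates, there are at most $2^{\deg p}$ such distributions.*

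*Proof.* Sufficiency is clear. Conversely, suppose that $HH^*=pp^*F_0F_0^*$. Since $F_0$ is irreducible, it divides $H$ or $H^*$. Replacing $h$ by $\tilde h$ if necessary, we have $H=QF_0$, where $Q$ is entire of order at most one and $QQ^*=pp^*$.

Then $Q$ has the divisor of a polynomial. By Hadamard's theorem, $Q=qe^{a\cdot z}$ for a polynomial $q$ and some $a\in\mathbb C^n$. The identity $qq^*e^{(a-\bar a)\cdot z}=pp^*$ forces $a$ to be real and $qq^*=pp^*$. So $h$ is a translate of $q(-\partial)f_0$.

By unique factorization, $q$ is obtained from $p$, up to a unimodular constant, by replacing some irreducible factors $\pi$ by $\pi^*$. This gives the bound. ∎

**Remark 6.2.** The finite ambiguity occurs even for positive functions; compare [20]. Let $\Omega$ be a smooth nonresonant body with smooth defining function $\delta$, and put
$$f_\pm=(\Delta\pm\partial_1+C)(\delta^21_\Omega).$$
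For large $C$, both functions are smooth and positive on $\Omega$, and $|\widehat{f_+}|=|\widehat{f_-}|$. They are not trivial associates, since they differ and, by (a), $\Omega$ has no center of symmetry.

For characteristic functions, the ambiguity disappears in the following cases.

**Theorem 6.3.** *Let $\Omega$ be a nonresonant body, and let $E$ be a measurable set with $g_E=g_\Omega$. Then $E$ is a translate of $\Omega$ or $-\Omega$, up to a null set, under either of these assumptions:*

*(i) $\partial E$ has measure zero;*

*(ii) the Gauss curvature of $\partial\Omega$ is nonzero almost everywhere.*

*If $\Omega$ is convex, then every compactly supported distribution $h$ with $|\widehat h|=|\widehat{1_\Omega}|$ is a trivial associate of $1_\Omega$.*

*Proof.* If $x,y$ are density points of $E$, then $g_E(x-y)>0$. Hence $E$ is essentially bounded. By Theorem 6.1, after a translation and possibly a reflection, $1_E=q(-\partial)f_0$ with $qq^*=pp^*$. Therefore
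$$p(-\partial)1_E=q(-\partial)1_\Omega.\tag{7}$$
Since $|E|=|\Omega|>0$, we also have $q(0)=p(0)\ne0$.

In case (i), both characteristic functions are locally constant off the closed null set $\partial E\cup\partial\Omega$. There (7) reads $p(0)1_E=p(0)1_\Omega$, as required.

In case (ii), write $1_E=m(D)1_\Omega$, where the Fourier multiplier $m(\xi)=q(-i\xi)/p(-i\xi)$ has modulus one almost everywhere. For $h\in L^2$, define the seminorm
$$[h]=\limsup_{y\to0}|y|^{-1/2}\,\|h(\cdot+y)-h\|_2.$$
It is preserved by $m(D)$.

Let $Z$ be the set of directions in which the principal part of $p$ vanishes. It is closed and null. Let $\mathcal N\subset\partial\Omega$ consist of the points of depth at least two and the points whose normal lies in $Z$. By (ii), this compact set has zero surface measure.

Given $\varepsilon>0$, choose $\phi\in C_c^\infty$ with $0\le\phi\le1$ and $\phi=1$ near $\mathcal N$, whose support meets $\partial\Omega$ in a set of area less than $\varepsilon$. Then
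$$[m(D)(\phi1_\Omega)]=[\phi1_\Omega]\le C\sqrt\varepsilon.$$
The Fourier transform of $(1-\phi)1_\Omega$ decreases rapidly in a conic neighborhood of $Z$. Away from $Z$ and for large $|\xi|$, the multiplier $m$ is a symbol of order zero. Hence $m(D)((1-\phi)1_\Omega)$ is smooth off $\partial\Omega$.

For $\chi\in C_c^\infty(\mathbb R^n\setminus\partial\Omega)$, it follows that $[\chi1_E]\le C\|\chi\|_\infty\sqrt\varepsilon$, and so $[\chi1_E]=0$. Differences of characteristic functions take only the values $0,\pm1$. Thus the difference quotients of $1_E$ tend to zero in $L^1_{\rm loc}(\mathbb R^n\setminus\partial\Omega)$. Up to a null set, $E$ is therefore a union of components of $\mathbb R^n\setminus\partial\Omega$, and case (i) applies.

Finally, let $\Omega$ be convex. By Theorem 6.1, we may assume that $h=q(-\partial)f_0$, so that $h$ is supported in $\Omega$. By Plancherel's theorem, $h\in L^2$ and $\int|h|^2=|\Omega|$. Also $|\int h|=|\Omega|$. This is equality in the Cauchy–Schwarz inequality on $\Omega$, so $h=c1_\Omega$ with $|c|=1$. ∎

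We give the set of smooth bodies the topology of $C^\infty$ convergence of their boundaries. The non-convex ones form an open subset.

**Theorem 6.4.** *For every $n\ge2$, there is an open dense subset of the smooth non-convex bodies in $\mathbb R^n$ whose members are nonresonant and are determined by their covariograms among all measurable sets, up to translation, reflection, and null sets.*

*Proof.* Let $\Omega$ be smooth and non-convex. By Sard's theorem, almost every direction has only nondegenerate critical points. Some such direction $u$ has $N\ge3$ of them. This is clear if $\partial\Omega$ is disconnected. If it is connected and $N=2$ for almost all directions, its total absolute curvature is minimal, and it is convex by the theorem of Chern and Lashof [8].

Put $h_j(v)=v\cdot x_j(v)$ for $v$ near $u$, extended homogeneously. Near $x_j$, the boundary is parametrized by $x_j(v)=\nabla h_j(v)$. Small smooth changes of the $h_j$, supported near $u$, can be made independently and give nearby smooth bodies.

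By such changes we can arrange that (a) holds and that the $N$-jets of $h_1,\dots,h_N$ at $u$ are linearly independent over $\mathbb R$. Both conditions are open in $(\Omega,u)$. The bodies that satisfy them for some $u$ therefore form an open dense set.

For such a body, take a small ball of directions in which the two conditions persist. For a nonzero integer vector $(m_j)$, the closed set $\{v:\sum m_jx_j(v)=0\}$ has no interior in this ball, since otherwise $\sum m_jh_j$ would vanish on an open set. By Baire's theorem, some direction in the ball satisfies (b). Conditions (c) and (d) are automatic, so the body is nonresonant.

Next, the Gauss curvature vanishes only to finite order for an open set of bodies. This set is dense, because it contains all bodies with real-analytic boundary. For its members the curvature is nonzero almost everywhere. Intersect the two open dense sets and apply Theorem 6.3(ii). ∎

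Together with Bianchi's theorem for positively curved convex bodies [6], this shows that the covariogram is injective, up to translation and reflection, on an open dense subset of all smooth bodies.

Uniqueness among all measurable sets also yields consistency of reconstruction without shape constraints.

**Corollary 6.5.** *Let $\Omega$ be as in Theorem 6.3(ii). If $E_k$ are measurable subsets of a fixed cube and $g_{E_k}\to g_\Omega$ uniformly, then*
$$\inf_{a\in\mathbb R^n}\ \min_\pm\ \bigl|E_k\,\triangle\,(\pm\Omega+a)\bigr|\to0.$$

*Proof.* We have $\|1_{E_k}(\cdot+y)-1_{E_k}\|_1=2\bigl(g_{E_k}(0)-g_{E_k}(y)\bigr)$. By the Kolmogorov–Riesz theorem, the sequence $(1_{E_k})$ is relatively compact in $L^1$. Every accumulation point is the characteristic function of a set with covariogram $g_\Omega$, and Theorem 6.3 applies. ∎

Suppose that $\Omega$ lies in a known cube and that estimates of $g_\Omega$ converge uniformly, almost surely. Choosing sets in the cube whose covariograms fit these estimates asymptotically best in the uniform norm then gives a strongly consistent reconstruction in measure.

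## 7. Smooth bodies with equal covariograms

If $\mu$ is a finite real measure with compact support and $\check\mu$ is its reflection, then $\mu*h$ and $\check\mu*h$ have the same Fourier modulus. This classical device (see [22]) immediately gives disconnected smooth counterexamples. It can also produce a connected boundary.

**Theorem 7.1.** *For $n\ge3$, there are smooth bodies $A,B\subset\mathbb R^n$, both diffeomorphic to the product of a circle and an $(n-1)$-ball, such that $g_A=g_B$ but $B$ is not a translate of $A$ or $-A$.*

*Proof.* Let $a_0,a_1,a_2$ be noncollinear points of $\{x_n=0\}$. Put $d_i=a_{i+1}-a_i$, with indices modulo $3$.

Choose a polygonal tree $\Gamma$ with four ends, at $0,d_0,d_1,d_2$. It should leave $0$ in the direction $e_n$ and leave each $d_i$ in the direction $-e_n$. The ends of $\Gamma+d_i$ are $d_i$, $2d_i$, and $-d_j$ for $j\ne i$. Of these, only $d_i$ is an end of $\Gamma$. Since $n\ge3$, general position lets us arrange that
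$$\Gamma\cap(\Gamma+d_i)=\{d_i\},\qquad i=0,1,2,$$
and that $\operatorname{conv}\Gamma$ has no center of symmetry.

Let $C$ be a small smooth convex body of revolution about the $x_n$-axis, centered at the origin and cylindrical near $x_n=0$. Put $C^\pm=C\pm[0,\infty)e_n$. Then $C^+\cap C^-=C$, and $C^+\cup C^-$ is a cylinder.

Thicken $\Gamma$ to a thin smooth body $Y$, diffeomorphic to a ball, that agrees with $C^+$ near $0$ and with $C^-+d_i$ near $d_i$. Then $Y\cap(Y+d_i)=C+d_i$, and $\operatorname{conv}Y$ has no center of symmetry. Define
$$A=\bigcup_i(Y+a_i),\qquad B=\bigcup_i(Y-a_i).$$
We have
$$(Y+a_i)\cap(Y+a_{i+1})=C+a_{i+1},\qquad(Y-a_i)\cap(Y-a_{i+1})=C-a_i.$$
Thus each of $A$ and $B$ consists of three balls joined cyclically along cylinders, and is a smooth solid torus. With $\mu=\sum\delta_{a_i}$, inclusion–exclusion gives
$$1_A=\mu*(1_Y-1_C),\qquad1_B=\check\mu*(1_Y-1_C).$$
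Hence $g_A=g_B$.

If $T$ is the triangle with vertices $a_i$, the convex hulls of $A$ and $B$ are $\operatorname{conv}Y+T$ and $\operatorname{conv}Y-T$. By cancellation for Minkowski sums, $B$ could be a translate of $A$ only if $T$ were centrally symmetric. It could be a translate of $-A$ only if $\operatorname{conv}Y$ were centrally symmetric. Neither is the case. ∎

## 8. Appendix

### 8.1. The hypotheses

The requirement $N\ge3$ cannot be dropped from Theorem 5.5. A ball has two critical points in every direction, and its transform has infinitely many quadratic factors. Theorem 7.1 shows that some condition like (a) and (b) is needed as well.

We have not sought the weakest such condition. Ours excludes centrally symmetric bodies, for instance. Condition (d) is used only in Lemma 5.4. It excludes polytopes but holds for every smooth body.

### 8.2. Remaining questions

By Remark 6.2, the polynomial in Theorem 5.5 cannot be removed for general densities. For $f=1_\Omega$, Theorem 6.3 shows that it causes no ambiguity in the stated classes, but we do not prove that it is constant. Bianchi's factorization problem is therefore answered here only up to a polynomial factor, and only for nonresonant bodies.

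The construction in Theorem 7.1 uses gluing that is smooth but not analytic. We do not know whether every body with connected real-analytic boundary is determined by its covariogram. Finally, Corollary 6.5 is qualitative, and we obtain no rate of convergence.
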